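# On size-independent Parisi landscapes in finite dimensional Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single particle in an $N$-dimensional Gaussian landscape with translation invariant, at most logarithmically growing increments, without assuming isotropy. For a wide class of such landscapes and every finite $N$ we prove a closed formula for the free energy. It is always of Generalized Random Energy Model type, and it contains the free energy conjectured by Fyodorov and Bouchaud. We then determine exactly which limits occur when the landscape is not allowed to depend on the sample size. Isotropic landscapes give only the Random Energy Model. Anisotropic ones give continuous replica symmetry breaking already for $N=2$, and we construct them explicitly and prove that their overlaps converge to a Ruelle cascade.

---

Mean-field spin glasses organise their low-lying states into a hierarchy with a continuum of levels [1]. In Derrida's Generalized Random Energy Model (GREM) [2,3] and in Ruelle's cascades [4], such a hierarchy is supplied by an underlying tree. Fyodorov and Bouchaud [5] proposed that a translation invariant random function on ordinary Euclidean space can produce it too. Their potential is a superposition of logarithmically correlated fields whose short-distance cutoffs are powers $R^\nu$ of the sample size $R$. Each size therefore has its own potential. It is natural to ask whether one random medium, given once on all of $\mathbb R^N$, can become a Parisi landscape as the sample grows.

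In this paper we show that it can, and we find which hierarchies arise in this way in each dimension. The particle is confined to the ball $B_R\subset\mathbb R^N$ and feels a centred Gaussian potential $V$ with stationary increments. Its partition function at temperature $T=1/\beta$ and the structure function of the potential are
$$
Z=\int_{B_R}e^{-\beta V(r)}dr,\qquad D(r-r')=\tfrac12\,\mathbb E\,[V(r)-V(r')]^2 .
$$
We write $n=\ln R$, and $\langle\cdot\rangle$ for the average over independent replicas $r^1,r^2,\dots$ drawn from the Gibbs measure. The dimension $N$ is finite throughout.

For a single isotropic logarithm, Carpentier and Le Doussal [6] predicted the one-step freezing of the Random Energy Model (REM), and this has since been proved for standard log-correlated fields [7,8]. The multiscale model was solved in [5] by replicas at $N=\infty$, a limit treated rigorously in [9], and the solution was conjectured to hold for all $N$. The closest finite dimensional results known to us are those of Arguin and Ouimet [10] and Ouimet [11]. They treat a planar free field whose variance changes at finitely many powers of the sample size, and [11] obtains the GREM free energy and a finite Ruelle cascade. That field is again tuned to the sample. On product spaces, Bolthausen and Kistler [12] showed that a finite non-hierarchical sum of REMs has the free energy of a GREM, and we follow their variational idea. For general stationary Gaussian processes, entropy bounds give the free energy up to a constant factor [13].

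Our potentials are superpositions of independent stationary components $\omega$, each with its own correlation ellipsoid:
$$
D(r)=\int[1-\kappa_\omega(r)]\,\pi(d\omega).\tag{1}
$$
Here $\pi$ is a $\sigma$-finite measure and $\kappa_\omega$ is a real correlation function. We assume that there are matrices $A_\omega\ge0$ such that, with $|r|_\omega^2=r\cdot A_\omega r$,
$$
1-\kappa_\omega(r)\le|r|_\omega^2,\qquad|\kappa_\omega(r)|\le c\,|r|_\omega^{-\delta},\tag{2}
$$
and that
$$
D(r)\le c\min(1,|r|^2)\ln R\qquad\text{for }|r|\le R.\tag{3}
$$
Everything may depend on $R$ except the constants $c,\delta>0$. We call such a potential *admissible*, and *fixed* if it does not depend on $R$.

The ellipsoids need not be nested, aligned or bounded. Condition (2) holds for arbitrary mixtures of the kernels $e^{-r\cdot Ar}$, and it is preserved by independent sums and linear changes of the argument. For $N\ge2$ it also holds for every isotropic potential without a uniform random force. In that case the spectral representation [14] gives (1), with $\kappa_k$ the Fourier transform of the uniform law on the sphere of radius $k$, $A_k=k^2\,\mathrm{Id}$ and $\delta=(N-1)/2$.

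We describe a GREM by its *profile*, a continuous, convex, non-decreasing function $\psi$ on $[0,N]$ with $\psi(0)=0$. The value $\psi(h)$ is the variance carried by the finest levels of total entropy $h$, both in units of $\ln R$. With $\psi'$ the right derivative, the GREM value of $\lim n^{-1}\mathbb E\ln Z$ is [2,3]
$$
P_\psi(\beta)=\int_0^Np(\psi'(h))\,dh,\qquad
p(v)=\begin{cases}1+\beta^2v/2,&\beta^2v\le2,\\ \beta\sqrt{2v},&\beta^2v>2.\end{cases}\tag{4}
$$
A linear profile is the REM, and a smooth strictly convex portion corresponds to a continuum of levels. We prove three results.

**(I)** *For every admissible potential and every $\beta>0$,*
$$
\mathbb E\ln Z=\ln|B_R|+\beta\int_0^\beta J_R\!\left(\frac{u^2}{2}\right)\frac{du}{u^2}+O(\varepsilon_n),\tag{5}
$$
*where $\varepsilon_n=n^{3/4}(\ln n)^{1/4}$ and*
$$
J_R(t)=-\ln\left(\frac1{|B_R|}\int_{B_R}e^{-tD(r)}dr\right).
$$
*Every subsequential limit of the function $\beta\mapsto n^{-1}\mathbb E\ln Z$ has the form $P_\psi$. Convergence to $P_\psi$ for all $\beta$ is equivalent to*
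$$
N-\frac{J_R(t)}n\ \longrightarrow\ w_\psi(t):=\max_{0\le h\le N}[h-t\psi(h)]\qquad\text{for all }t>0.\tag{6}
$$

**(II)** *There is a fixed admissible potential on $\mathbb R^N$ with $\lim_{R\to\infty}n^{-1}\mathbb E\ln Z=P_\psi(\beta)$ for all $\beta$ if and only if*
$$
\psi'(k-)\le\psi(k),\qquad k=1,\dots,N.\tag{7}
$$
*If this potential is isotropic, or if $N=1$, then $\psi$ is linear.*

**(III)** *Let $\psi$ satisfy (7) and $\psi(1)>0$, and take the fixed potential (19) below. At every $T>0$, the variables $D(r^l-r^{l'})/\ln R$ converge jointly in law under $\mathbb E\langle\cdot\rangle$ to $\psi(\eta_{ll'})$. Here $1-\eta_{ll'}/N$ is the overlap array of the Ruelle cascade with*
$$
\mathbb P(\eta_{12}>h)=x(h):=\min\left(1,\,T\sqrt{2/\psi'(h)}\right),\qquad0\le h<N.\tag{8}
$$

The model of [5] is a special case of (I). Its structure function is
$$
D(r)=N\int_0^1\ln\left(1+\frac{|r|^2}{2N(a_0^2+R^{2\nu})}\right)\mu(d\nu),
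$$
with $a_0>0$ and a finite measure $\mu$. It is admissible because $\ln(1+z)=\int_0^\infty(1-e^{-\tau z})e^{-\tau}d\tau/\tau$. Laplace's method gives (6) with $\psi'(h)=2\mu([0,h/N])$, and (4) is then the free energy conjectured in [5], for every $N\ge1$ and every spectrum of exponents.

The mechanism behind (II) and (III) is easiest to see in the plane, with $\psi(h)=h+(h-1)_+^2$. Put $L_i=\ln\max(1,|r_i|)$. Our construction then gives
$$
D(r)=O(1)+\begin{cases}L_1+L_2+L_2^2/L_1,&L_2<L_1,\\ 3L_2,&L_2\ge L_1,\end{cases}
$$
in which $R$ does not appear. The components have correlation lengths $\ell$ along the first axis and $\ell^s$ along the second, with $0\le s\le1$. A component with $\ell>R$ is seen by the sample as a function of $r_2$ alone, and this happens at transverse lengths above $R^s$. The box itself thus generates the cutoffs that were inserted by hand in [5]. For $0<s<1$, the probability that the second coordinates of two replicas differ by more than $R^s$ tends to $\min(1,T\sqrt{2/(1+2s)})$. Replica symmetry is therefore broken continuously at every $T<\sqrt{3/2}$.

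We turn to the proof of (I). We take $R$ large, change $V$ to $-V$, and let $C$ denote constants independent of $R$. The Sudakov–Fernique inequality and Gaussian concentration [15] are used freely.

Since $\sqrt{1-\kappa_\omega}$ is subadditive, $1-\kappa_\omega(r)\ge m^{-2}[1-\kappa_\omega(mr)]$ for integers $m\ge1$. The least $m$ with $c(m|r|_\omega)^{-\delta}\le1/2$ gives $1-\kappa_\omega(r)\ge C^{-1}\min(1,|r|_\omega^2)$. Applying (3) on the coordinate axes, at $|r|=R$ and as $|r|\to0$, we get
$$
\int\left[\min(1,R^2\operatorname{tr}A_\omega)+\operatorname{tr}A_\omega\right]d\pi\le Cn.\tag{9}
$$
Let $\Omega_R=\{\omega:R^2\operatorname{tr}A_\omega>1\}$, so that $\pi(\Omega_R)\le Cn$. The other components form an independent field $V_0$, normalised by $V_0(0)=0$. By (2) and (9), comparison with a random linear function gives $\mathbb E\sup_{B_R}|V_0|\le C\sqrt n$. Dropping $V_0$ therefore changes any log-partition function by $O(\sqrt n)$ in $L^1$.

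From now on, integrals over $\omega$ and complements of sets of components are taken in $\Omega_R$. For bounded $g$, let $V[g]$ be the jointly Gaussian fields, linear in $g$, with
$$
\mathbb E\,V[g](r)V[g'](r')=\int gg'\,\kappa_\omega(r-r')\,d\pi .
$$
Up to an irrelevant centred constant, $V=V[1]+V_0$.

The first step is to find the hidden hierarchy. For $S\subset\Omega_R$ define
$$
M_S=R^{-2}\,\mathrm{Id}+\int_SA_\omega\,d\pi,\qquad H(S)=\tfrac12\ln\det(R^2M_S).
$$
Roughly, $e^{H(S)}$ counts the regions of the sample that the components in $S$ can tell apart. By (9), $0\le H\le Nn+C\ln n$. We claim that there is a function $\lambda_\omega\ge0$ such that, with $S_t=\{\lambda\le t\}$,
$$
\int_S\lambda\,d\pi\le H(S)\ \text{ for all }S,\qquad\int_{S_t}\lambda\,d\pi=H(S_t)\ \text{ for all }t.\tag{10}
$$
This is a continuous version of Fujishige's lexicographically optimal base [16], for a set function of the kind that occurs in Gaussian multiple-access channels [17].

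To prove the claim, note that $\ln\det(M+A)-\ln\det M$ decreases with $M$ when $A\ge0$. Hence $H(S\cap S')+H(S\cup S')\le H(S)+H(S')$. For $F_t(S)=H(S)-t\pi(S)$ and $t<t'$, this gives
$$
F_t(S\cap S')+F_{t'}(S\cup S')\le F_t(S)+F_{t'}(S')-(t'-t)\,\pi(S\setminus S').
$$
The minimum of $F_t$ over subsets of a given set $U$ is attained, because the range of a finite vector measure is compact (Lyapunov's theorem). Suppose that $S$ minimises $F_t$ within $U$ and that $S'$ minimises $F_{t'}$ within $U'\supset U$. The last inequality then forces $S\subset S'$ up to a null set.

Choose minimisers within $U$ for rational $t>0$, and let $\lambda^U_\omega$ be the infimum of those $t$ whose minimiser contains $\omega$. By continuity, $\{\lambda^U\le t\}$ is a minimiser for every $t\ge0$. Comparing it with $U$ gives $t\,\pi(\lambda^U>t)\le H(U)$, so $\lambda^U$ is finite almost everywhere.

The minimum value is concave in $t$, vanishes at $t=0$, and has derivative $-\pi(\lambda^U\le t)$ almost everywhere. It therefore equals $-\int_U(t-\lambda^U)_+d\pi$. This says that $H(\{\lambda^U\le t\})=\int_{\lambda^U\le t}\lambda^Ud\pi$, and letting $t\to\infty$ gives $H(U)=\int_U\lambda^Ud\pi$. Put $\lambda=\lambda^{\Omega_R}$. The nesting property gives $\lambda\le\lambda^U$ on $U$, and (10) follows.

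It is immediate from (10) that
$$
I_R(t):=\int\min(t,\lambda)\,d\pi=\min_S\,[H(S)+t\,\pi(S^c)],\tag{11}
$$
with the minimum attained at $S_t$. Moreover $t\pi(S_t)\ge H(S_t)\ge\frac12\ln(1+\pi(S_t))$ and $\pi(S_t)\le Cn$. Hence $\lambda\ge t_0:=1/(Cn)$ almost everywhere.

We give each component an effective inverse temperature $b_\omega$ and set
$$
b_\omega=\min\left(\beta,\sqrt{2\lambda_\omega}\right),\qquad\mathcal P=\ln|B_R|+\int\left(\beta b-\tfrac12b^2\right)d\pi .
$$
We shall show that $\mathbb E\ln Z=\mathcal P+O(\varepsilon_n)$.

For the upper bound, let $|g|\le\gamma$ be supported on $S$. In the coordinates $M_S^{1/2}r$, the ball becomes an ellipsoid whose semi-axes are at least $1$ and have product $e^{H(S)}$. It is covered by at most $3^Ne^{H(S)}$ unit cubes. In these coordinates the increments of $V[g]$ have variance at most $2\gamma^2$ times the squared distance. The oscillation in one cube thus has mean at most $C\gamma$ and Gaussian tails on that scale. Bounding separately the maximum over the centres and the largest oscillation, we find
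$$
\mathbb E\sup_{B_R}V[g]\le\left(2H(S)\int g^2d\pi\right)^{1/2}+C\gamma\sqrt n .
$$
For $t\le\beta^2/2$, (10) gives $\int_{S_t}b^2d\pi=2H(S_t)$. Therefore
$$
\mathbb E\sup_{B_R}V[b1_{S_t}]\le\int_{S_t}b^2d\pi+C\sqrt{tn}.
$$

Now use the identity, valid for almost every $\omega$,
$$
\beta=b+\int_{t_0}^{\beta^2/2}b\,1_{S_t}\,\frac{\beta\,dt}{(2t)^{3/2}} .
$$
Let $U\subset\Omega_R$ and $z\in\mathbb R$. In $V[\beta+z1_U]$, bound each field $V[b1_{S_t}]$ by its supremum, and apply Jensen's inequality to the remaining field $V[b+z1_U]$. The suprema contribute at most $\int b(\beta-b)\,d\pi+C\sqrt n\ln n$. We obtain
$$
\mathbb E\ln\int_{B_R}e^{\beta V+zV[1_U]}dr\le\mathcal P+z\int_Ub\,d\pi+\frac{z^2}2\pi(U)+C\sqrt n\ln n.\tag{12}
$$
The case $z=0$ is the upper bound. The general case will serve for (III).

The lower bound has to deal with infinitely many components of arbitrary orientation. The key fact is that separations between points fall into only $n^C$ classes. Precisely, up to a null set, $B_{2R}$ splits into at most $n^C$ sets $Q_i$, with associated sets $K_i\subset\Omega_R$, such that
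$$
|Q_i|\le n^CR^Ne^{-H(K_i)},\qquad\int_{K_i^c}|\kappa_\omega(r)|\,d\pi\le C\quad\text{for }r\in Q_i.\tag{13}
$$

To see this, let $S(r)=\{\omega\in\Omega_R:|r|_\omega\le n^{1/\delta}\}$. These sets are defined by half-spaces in the variable $A_\omega$, so their Vapnik–Chervonenkis dimension is at most $v=N(N+1)/2+1$. Under any probability measure, such a class is covered by $C_v\epsilon^{-v}$ balls of radius $\epsilon$, the distance being the measure of the symmetric difference [18]. As $\pi(\Omega_R)\le Cn$, we can split $B_{2R}$ into at most $n^C$ measurable sets $Q_i$ within which $\pi(S(r)\triangle S(r'))\le1$.

If $|Q_i|>0$, choose $p_1,\dots,p_N\in Q_i$ for which $|\det(p_1,\dots,p_N)|$ is at least half its supremum, and put $K_i=\bigcap_lS(p_l)$. By Cramer's rule every point of $Q_i$ is a combination of the $p_l$ with coefficients in $[-2,2]$. Hence $|Q_i|\le4^N|\det(p_1,\dots,p_N)|$. Also $p_l\cdot M_{K_i}p_l\le4+Cn^{1+2/\delta}$, so Hadamard's inequality gives the first part of (13). For $r\in Q_i$ we have $\pi(S(r)\setminus K_i)\le N$, while $|\kappa_\omega(r)|\le c/n$ outside $S(r)$. This gives the second part.

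We now use a second moment truncated under the tilted law, as in [19]. Put
$$
W=V[b],\quad W_i=V[b1_{K_i}],\quad m_*=\int b^2d\pi,\quad m_i=\int_{K_i}b^2d\pi .
$$
By (10), $m_i\le2H(K_i)$. With $\Delta=C_1\sqrt{n\ln n}$, let $G(r)$ be the event that
$$
W_i(r)\le m_i+\Delta\ \text{ for all }i,\qquad V[\beta-b](r)\ge\int(\beta-b)b\,d\pi-\Delta ,
$$
and define $Y=\int_{B_R}e^{W(r)-m_*/2}1_{G(r)}dr$.

Under the law tilted by $e^{W(r)-m_*/2}$, the variable $V[g](r)$ has mean $\int gb\,d\pi$ and unchanged variance. There are at most $n^C$ constraints, each on a variable of variance at most $Cn$. For large $C_1$ a union bound therefore gives $\mathbb EY\ge|B_R|/2$.

If $r-r'\in Q_i$, we use $1_{G(r)}\le e^{m_i+\Delta-W_i(r)}$ and (13) to get
$$
\mathbb E\left[e^{W(r)+W(r')-m_*}1_{G(r)}\right]\le\exp\left(\Delta+\frac{m_i}2+\int_{K_i^c}b^2\kappa_\omega(r-r')\,d\pi\right)\le Ce^{\Delta+H(K_i)}.
$$
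Summing over $i$ gives $\mathbb EY^2\le n^Ce^\Delta|B_R|^2$. By the Paley–Zygmund inequality, $Y\ge|B_R|/4$ with probability at least $e^{-2\Delta}$. On that event the last constraint in $G(r)$ yields
$$
\ln\int_{B_R}e^{\beta V[1]}dr\ge\mathcal P-\Delta-\ln4 .
$$
We conclude by concentration, a device going back to [20]. The left side has Gaussian tails about its mean, with variance parameter $Cn$. Its mean is therefore at least $\mathcal P-\Delta-C\sqrt{n\Delta}$. Together with (12),
$$
\mathbb E\ln Z=\mathcal P+O(\varepsilon_n).\tag{14}
$$

It remains to express $\mathcal P$ through $D$. We show that, uniformly for bounded $t\ge0$,
$$
|J_R(t)-I_R(t)|\le C\ln n.\tag{15}
$$
On $Q_i$ we have $D\ge\pi(K_i^c)-C$. So (13) and (11) give $\int_{B_R}e^{-tD}\le n^CR^Ne^{-I_R(t)}$.

Conversely, the ellipsoid $\mathcal E=\{r:r\cdot M_{S_t}r\le n^{-2}\}$ lies in $B_{R/n}$ and has volume $|B_R|n^{-N}e^{-H(S_t)}$. Let $r$ be half the difference of two independent uniform points of $\mathcal E$. Then $r\in\mathcal E$, and its density is at most $2^N/|\mathcal E|$. Each $\kappa_\omega(r)$ has non-negative mean, by positive definiteness. By (2) and (9), the components in $S_t$ and those outside $\Omega_R$ contribute $O(1)$ to $D(r)$. The mean of $D(r)$ is thus at most $\pi(S_t^c)+C$. Jensen's inequality gives $\int_{B_R}e^{-tD}\ge n^{-C}R^Ne^{-I_R(t)}$, which proves (15).

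Direct integration shows that
$$
\beta b-\tfrac12b^2=\beta\int_0^\beta\min(u^2/2,\lambda)\,\frac{du}{u^2}.
$$
So (14) is (5) with $I_R$ in place of $J_R$. Both functions lie between $0$ and $Cnt$. By (15), exchanging them costs at most $C\int_0^\beta\min(nu^2,\ln n)u^{-2}du=O(\sqrt{n\ln n})$. This proves (5).

The functions $N-I_R/n$ are convex, non-increasing, uniformly Lipschitz, equal to $N$ at zero, and at least $-o(1)$. By Legendre duality, each of their subsequential limits $w$ equals $w_\psi$ for the profile $\psi(h)=\sup_{t>0}[h-w(t)]/t$. Since $N-w_\psi(t)=\int_0^N\min(1,t\psi'(h))\,dh$, substitution in (5) gives (4). Conversely, $P_\psi$ determines $w_\psi$ by differentiation of $(P_\psi-N)/\beta$. This completes the proof of (I).

We next prove that (7) is necessary. The idea is to compare two sizes of the same medium. Put $w_R(t)=Nn-I_R(t)$, so that by (11)
$$
w_R(t)=\max_{S\subset\Omega_R}\left[-\tfrac12\ln\det\Big(R^{-2}\,\mathrm{Id}+\int_SA_\omega d\pi\Big)-t\,\pi(\Omega_R\setminus S)\right].\tag{16}
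$$
By (I) and (15), $w_R/n\to w_\psi$. Fix $k$ with $\psi'(k-)>0$, since otherwise there is nothing to prove. Take a point $t>1/\psi'(k-)$ at which $w_\psi$ is differentiable. The maximiser in (6) is then $h_*=w_\psi(t)-tw_\psi'(t)$, and $h_*<k$.

Let $\ell_i^{-2}$ be the eigenvalues of $M_{S_t}$. By (9), $(Cn)^{-1/2}\le\ell_i\le R$. Since $-\pi(S_t^c)$ is a subgradient of the convex function $w_R$ at $t$,
$$
\frac1n\sum_i\ln\ell_i=\frac{w_R(t)+t\,\pi(S_t^c)}n\longrightarrow h_* .
$$
Choose $\epsilon>0$ with $k(1-\epsilon)>h_*$, and put $R'=R^{1-\epsilon}$. For large $R$, at most $k-1$ of the $\ell_i$ exceed $R'$.

The potential is fixed, so $\Omega_{R'}\subset\Omega_R$. Using $S_t\cap\Omega_{R'}$ as a trial set in (16) at size $R'$ gives
$$
w_{R'}(t)\ge\sum_i\ln\min(\ell_i,R')-t\,\pi(S_t^c)-N\ \ge\ w_R(t)-(k-1)\epsilon n-N.\tag{17}
$$
In the limit, $(1-\epsilon)w_\psi(t)\ge w_\psi(t)-(k-1)\epsilon$. Hence $k-t\psi(k)\le w_\psi(t)\le k-1$. Letting $t\downarrow1/\psi'(k-)$ gives (7).

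The case $k=1$ says that $\psi$ is linear on $[0,1]$, which settles $N=1$. For an isotropic potential with $N\ge2$, we may take every $A_\omega$ scalar, so all the $\ell_i$ coincide. With $k=N$, none of them then exceeds $R'$, and (17) holds with $0$ in place of $k-1$. This gives $\psi'(N-)\le\psi(N)/N$, so $\psi$ is linear.

We come to the explicit construction. Under (7), the zero set of $\psi$ is an interval $[0,k]$ with $k$ an integer. Making the potential independent of $k$ coordinates reduces the problem to the profile $\psi(k+\cdot)$ in dimension $N-k$. We may therefore assume $\psi(1)>0$.

Let $\sigma_0,\dots,\sigma_{N-1}$ be independent random variables in $[0,1]$ with
$$
\mathsf P(\sigma_k\le s)=\frac{\psi'(k+s)}{\psi(k+1)},\qquad0\le s<1,\tag{18}
$$
the remaining mass being placed at $1$. Condition (7) is exactly what makes these probability laws, and it gives $\sigma_0=0$. Put
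$$
\alpha_N=\psi(N),\qquad\alpha_k=\sigma_k\alpha_{k+1},
$$
and write $\mathsf E$ for the average over the $\sigma_k$. The potential is defined by
$$
D(r)=\mathsf E\int_0^\infty\left[1-\exp\Big(-\sum_{i=1}^Nr_i^2\,e^{-2\tau/\alpha_i}\Big)\right]d\tau,\tag{19}
$$
where terms with $\alpha_i=0$ are omitted. Its components are $\omega=(\alpha,\tau)$, with $A_\omega=\operatorname{diag}(e^{-2\tau/\alpha_i})$.

The integrand passes from $1$ to $0$ at $\tau=\max_i\alpha_i\ln_+|r_i|$, with uniformly exponentially small corrections on either side. Hence, for $|r|\le2R$,
$$
D(r)=n\Phi(a)+O(1),\qquad\Phi(a)=\mathsf E\max_i\alpha_ia_i,\qquad a_i=\min\left(1,\frac{\ln_+|r_i|}n\right).\tag{20}
$$
Also $D(r)\le\psi(N)|r|^2/2$, so the potential is admissible. By Laplace's method, the limit in (6) is the maximum of $\sum_ia_i-t\Phi(a)$ over $a\in[0,1]^N$.

For $h=k+s$ with $0\le s\le1$, let $a(h)=(1,\dots,1,s,0,\dots,0)$, with $k$ ones. To finish the proof of (II), it suffices to show that
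$$
\Phi(a(h))=\psi(h),\qquad\Phi(a)\ge\psi\Big(\sum_ia_i\Big).\tag{21}
$$
By (18), $\mathsf E\max(\sigma_k,s)=\psi(k+s)/\psi(k+1)$. The case $s=0$ gives $\mathsf E\alpha_k=\psi(k)$ by downward induction. The equality in (21) follows, since $\max_i\alpha_ia_i(h)=\alpha_{k+1}\max(\sigma_k,s)$.

For the inequality, let $\sum_ia_i=h=k+s$ with $s<1$; the case $h=N$ is trivial. Select an index $j$ that attains $\max_i\alpha_ia_i(h)$ as follows.

- If $\alpha_{k+1}=0$, take the first $j$ with $\alpha_j>0$.
- If $\alpha_{k+1}>0$ and $\sigma_k\le s$, take $j=k+1$.
- Otherwise take the first $j$ with $\alpha_j=\alpha_k$.

Put $c_i=\mathsf E[\alpha_i1_{j=i}]$, and recall that $\alpha_i$ is independent of $\sigma_{i-1}$. Then
$$
\begin{aligned}
c_i&=\psi(i)\,\mathsf P(\sigma_{i-1}=0)=\psi'(i-1)\ge\psi'(h),&&i>k+1,\\
c_i&=\psi(i)\,\mathsf P(\sigma_{i-1}\le s)=\psi'(h),&&i=k+1,\\
c_i&\le\psi(i)\,\mathsf P(\sigma_{i-1}<1)=\psi'(i-)\le\psi'(h),&&i\le k.
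\end{aligned}
$$
The difference $a_i-a_i(h)$ is non-negative for $i>k+1$ and non-positive for $i\le k$. Therefore
$$
\Phi(a)-\psi(h)\ge\sum_ic_i\,[a_i-a_i(h)]\ge\psi'(h)\sum_i[a_i-a_i(h)]=0 .
$$
This proves (21), and with it (II).

A GREM free energy does not by itself imply an ultrametric Gibbs measure [12], so (III) needs a further argument. We first derive identities of Ghirlanda–Guerra type [21] for an arbitrary admissible potential. As in [3,7,11], they come from concentration of partial energies.

For $U\subset\Omega_R$ and $|z|\le1$, put
$$
X(r)=V[1_U](r)-\int_Ub\,d\pi,\qquad L(z)=\ln\int_{B_R}e^{\beta V+zX}dr .
$$
By (12) and (14), $\mathbb EL(z)-\mathbb EL(0)\le C(z^2n+\varepsilon_n)$. By concentration, $\mathbb E|L(z)-\mathbb EL(z)|\le C\sqrt n$. For $z>0$, Jensen's inequality gives
$$
z\langle|X|\rangle\le\ln2+\max\{L(z),L(-z)\}-L(0).
$$
Choosing $z=\sqrt{\varepsilon_n/n}$, we get $\mathbb E\langle|X|\rangle=o(n)$.

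Let $f$ be a function of $m$ replicas with $|f|\le1$, and put $D_U=\int_U(1-\kappa_\omega)\,d\pi$. Gaussian integration by parts in $\mathbb E\langle f\,V[1_U](r^1)\rangle$ now yields
$$
\mathbb E\Big\langle f\,\Big[mD_U(r^1-r^{m+1})-\sum_{l=2}^mD_U(r^1-r^l)\Big]\Big\rangle=\mathbb E\langle f\rangle\int_U\frac b\beta\,d\pi+o(n).\tag{22}
$$

Next we identify $b$ for the potential (19). Write $\tau=n\theta$ and label components by $\omega=(\alpha,\theta)$, so that $\pi=n\hat\pi$ with $\hat\pi=\mathsf P(d\alpha)\,d\theta$. We consider those with $\theta<\psi(N)$, all of which lie in $\Omega_R$. If $i$ is the first index with $\alpha_i>\theta$, set
$$
h_\omega=i-1+\theta/\alpha_i .
$$
Then $h_\omega<h$ exactly when $\theta<\max_j\alpha_ja_j(h)$. By (21), $\hat\pi(h_\omega<h)=\psi(h)$. So $h_\omega$ has the positive density $\psi'$ on $(0,N)$.

Take $S=\Omega_R\setminus\{h_\omega<h\}$ and $t=1/\psi'(h)$. The matrix $M_S$ is diagonal with entries at most $CR^{-2a_i(h)}$, so $H(S)\le n(N-h)+C$. Also $\pi(S^c)=n\psi(h)$, while (6) and (15) give $I_R(t)=n[N-h+t\psi(h)]+o(n)$. By (10) and (11),
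$$
\int_S(\lambda-t)_+d\pi+\int_{S^c}(t-\lambda)_+d\pi\le H(S)+t\,\pi(S^c)-I_R(t)=o(n).
$$
Applying this on finer and finer grids of values of $h$, and using the monotonicity of $\psi'$, we find that $\lambda_\omega\to1/\psi'(h_\omega)$ in $\hat\pi$-measure. Thus $b_\omega/\beta\to x(h_\omega)$ in $\hat\pi$-measure.

Let $a^{ll'}\in[0,1]^N$ be the vector of exponents (20) of $r^l-r^{l'}$. Pass to a subsequence along which this array converges in law, and keep the same notation for the limit. Put
$$
\chi_\omega(a)=1\{\theta<\max_i\alpha_ia_i\}.
$$
For a fixed set $U$ of labels $(\alpha,\theta)$, the estimate behind (20) gives $D_U/n=\int_U\chi_\omega(a)\,d\hat\pi+O(1/n)$. This integral is continuous in $a$. Since $U$ is arbitrary, (22) implies that for almost every $\omega$
$$
\mathbb E\,f\Big[m\chi_\omega(a^{1,m+1})-\sum_{l=2}^m\chi_\omega(a^{1l})\Big]=x(h_\omega)\,\mathbb Ef.\tag{23}
$$
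This holds first for a countable dense set of continuous functions $f$ of $(a^{ll'})_{l,l'\le m}$, and hence for all bounded measurable ones. In particular, for $a=a^{12}$,
$$
\mathbb E\chi_\omega(a)=x(h_\omega).\tag{24}
$$

We now show that all the indicators $\chi_\omega(a)$ are governed by a single number. Let $\Sigma_j$ be the support of the law of $\sigma_j$ with $0$ removed. It is non-empty for $j\ge1$, because $\mathsf E\sigma_j=\psi(j)/\psi(j+1)>0$. For $\sigma\in\Sigma_i\times\dots\times\Sigma_{N-1}$ define
$$
y_i(\sigma)=\min\left(1,\ \max_{j\ge i}\frac{a_j}{\sigma_i\cdots\sigma_{j-1}}\right),
$$
an empty product being $1$. If $h_\omega=i-1+u$ with $0<u<1$, then $\chi_\omega(a)=1\{y_i(\sigma)>u\}$.

The event $\sigma_{i-1}=0$ has positive probability, and on it every $u\in(0,1)$ occurs as $\theta$ varies. Therefore (24) gives
$$
\mathbb P(y_i(\sigma)>u)=x(i-1+u)\tag{25}
$$
for almost all $u$ and $\sigma$. By continuity, $y_i(\sigma)$ has the same law for every $\sigma$ in the product set.

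Now $y_i(\sigma)$ is non-increasing in each $\sigma_j$, and two ordered random variables with the same law are almost surely equal. Compare any two values of $\sigma$ with their coordinatewise minimum, and use continuity once more. It follows that, almost surely, $y_i$ does not depend on $\sigma$.

For $i<N$ let $u_i=\inf\Sigma_i$. By (18), $\psi'$ is constant on $[i,i+u_i)$, and so is $x$. By (25), $y_{i+1}$ almost surely avoids the interval $(0,u_i)$. Letting $\sigma_i\to u_i$ in the inequality $y_i\ge\min(1,y_{i+1}/\sigma_i)$, we conclude that $y_{i+1}>0$ implies $y_i=1$.

Define $\eta(a)=j-1+a_j$, where $j$ is the last index with $a_j>0$, and $\eta(0)=0$. We have shown that $(y_1,\dots,y_N)=a(\eta)$. Hence, almost surely,
$$
\chi_\omega(a)=1\{\eta>h_\omega\}\ \text{ for almost every }\omega,\qquad\Phi(a)=\int\chi_\omega(a)\,d\hat\pi=\psi(\eta).\tag{26}
$$

Put $\eta_{ll'}=\eta(a^{ll'})$. The triangle inequality gives $a_i^{13}\le\max(a_i^{12},a_i^{23})$ in the limit, so $\eta_{13}\le\max(\eta_{12},\eta_{23})$. The array $1-\eta_{ll'}/N$ is thus ultrametric, and hence positive semidefinite. By (26), equation (24) becomes (8), and (23) becomes the full set of Ghirlanda–Guerra identities for this array.

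A positive semidefinite, exchangeable overlap array that satisfies these identities is determined in law by the distribution of one entry, and has the law of the corresponding Ruelle cascade [22, Ch. 2]. All subsequences therefore give the same limit. Together with (20) and (26), this proves (III).

Condition (7) measures what a finite dimension costs. It forces a one-step portion on $[0,1]$, and it bounds the glass temperature by $T_c^2=\psi'(N-)/2\le\psi(N)/2$. On the other hand, it holds for every piecewise linear profile with corners at the integers. Each free energy of [5], per degree of freedom, is therefore approached by fixed potentials as $N\to\infty$.

Some questions remain open. We do not expect the error in (5) to be optimal. The decay assumption in (2) excludes lacunary sums of plane waves, about which we make no claim. Finally, (III) concerns the potentials (19), and a criterion for ultrametricity in a general admissible potential, analogous to the irreducibility conditions of [12], is still to be found.
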